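Claude

*Autonomous unpublished manuscript*

**Relaxation or jamming in the frustrated Ising lattice gas at fixed density:** Ricci-Tersenghi, Stariolo and Arenzon [1] measured the aging response of the three-dimensional frustrated Ising lattice gas (FILG) after freezing its density at the waiting time $t_w$. De Candia and Coniglio [2] found that at $\beta J=\infty$ this response disagrees with the equilibrium overlap distribution. The reply [3] recovered agreement numerically, either by letting the density evolve or by waiting a further time $\alpha t_w$ at fixed density before applying the field.

The theory behind this comparison [4] requires the free-energy density to reach its equilibrium value. Holley's theorem [5] treats dynamics with positive rates, and [4] explicitly leaves singular interactions aside. At $\beta J=\infty$ and fixed density the requirement can fail, because particles can block each other forever. For conservative dynamics with blocked moves, the rigorous results we know concern equilibrium ergodicity and relaxation times [6,7], or hydrodynamic limits of particular models [8].

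Here we prove a dichotomy, valid at every density below close packing: the canonical dynamics either reaches the equilibrium free energy or jams completely. There is no plateau in between. In the protocol of [3], with $t_w$ large and the field small, jamming is impossible. The response then tends to the static susceptibility for every $\alpha\ge0$, including $\alpha=0$.

We set $\beta=1$ and $J=\infty$. Each site of $\mathbb Z^3$ carries $s_x\in\{0,\pm1\}$, with occupation $n_x=s_x^2$. (Spins on empty sites would only shift $\mu$ by $\ln2$.) A configuration is *admissible* if $J_{xy}s_xs_y\ge0$ on every bond. The $J_{xy}=\pm1$ are i.i.d. with any law. The only energy is that of the probe used in [1],
$$H=-\epsilon\sum_xh_xn_x ,$$
where the $h_x$ are independent symmetric signs. We write $\omega_x$ for $h_x$ together with the three bonds leaving $x$ in the positive directions.

In the canonical dynamics a particle flips its spin, or hops to an empty neighboring site with either final spin. Each such move has rate $\min(1,e^{-\Delta H})$ if the result is admissible. The grand canonical dynamics also creates and deletes particles, with $H$ replaced by $H-\mu N$.

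A *state* $\nu$ is a translation-invariant law of $\xi=(\omega,s)$, with $s$ admissible and $\omega$ distributed as above. Its density is $\rho(\nu)=E\,n_0$, and $\rho_{\max}$ is the largest possible density. For a cube $A$ let $p_A$ be the law of $s_A$ given $\omega_A$, and put
$$z_A=\ln p_A(s_A)+H_A,\qquad f(\nu)=\lim_A\frac{Ez_A}{|A|}=\sup_A\frac{Ez_A}{|A|}.$$
The free energy $f$ is bounded, affine and lower semicontinuous. If $\nu$ is ergodic under translations, then $z_A/|A|\to f(\nu)$ in $L^1$, by the Shannon–McMillan theorem [9] applied to $\xi$ and to $\omega$. The equilibrium values are
$$f_{\rm eq}(\rho)=\min_{\rho(\nu)=\rho}f(\nu),\qquad g(\mu)=\min_\nu\,[f(\nu)-\mu\rho(\nu)].$$

Fix $\rho_0>0$ and an integer $M\ge\max(M_0,\rho_0^{-1/3})$, where $M_0$ is the absolute constant of Lemma 2. A *cell* is a cube of side $B=2M^2$, and a *void* is an empty cell. Let $v(\nu)$ be the probability that a given cell is a void. A configuration is *jammed* if no finite sequence of canonical moves produces a void. Let $f_J(\rho)$ be the infimum of $f$ over states of density $\rho$ supported on jammed configurations. It is an analogue of the Edwards free energy studied in [10]. It lies strictly above equilibrium, for the following reason.

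**Lemma 1.** *If $v(\nu)=0$, then for every $\mu$*
$$f(\nu)-\mu\rho(\nu)\ge g(\mu)+\Delta,\qquad \Delta=B^{-3}e^{-1-B^3(\ln3+|\mu|+|\epsilon|)} .$$
*In particular $f_J(\rho)>f_{\rm eq}(\rho)$ for $0<\rho<\rho_{\max}$.*

*Proof.* Tile the lattice with cells, using a random offset, and empty each tile independently with probability $u=B^3\Delta$. No tile was empty before, so the new configuration shows which tiles were chosen. Together with their former contents it determines the old configuration. The entropy per tile therefore rises by at least $u\ln(1/u)-uB^3\ln3$, while $H-\mu N$ rises by at most $uB^3(|\mu|+|\epsilon|)$. Thus $f-\mu\rho$ falls by at least $\Delta$, and it cannot fall below $g(\mu)$. For the last claim take $\mu$ to be a subgradient of the convex function $f_{\rm eq}$ at $\rho$. ∎

We follow the evolved state $\nu_t$ through finite systems. Restrict $\nu_0$ to a cube of side $L$, remove the particles on its faces, close it into a torus and translate it at random. Let $P_t$ be the law on the torus at time $t$, and put
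$$\pi(\xi)={\rm Prob}(\omega)e^{-H},\qquad \varphi=\sqrt{P_t/\pi},\qquad f_L(t)=L^{-3}\sum_\xi P_t\ln(P_t/\pi).$$
The rates are bounded and local, so the local marginals of $P_t$ converge to those of $\nu_t$ as $L\to\infty$ [11]. Moreover $f_L(0)\to f(\nu_0)$, and $\liminf f_L(t)\ge f(\nu_t)$ by subadditivity of entropy.

A move $m$ specifies its sites and their initial and final values. When it is allowed, let $\xi^m$ be its result. Let $W=W_m(\xi)$ and $W'=W'_m(\xi)$ be the probability flows from $\xi$ to $\xi^m$ and back. For $t>0$ they vanish together. Then
$$I(t):=-\frac{df_L}{dt}=L^{-3}\sum_m\sum_\xi(W-W')_+\ln\frac W{W'} .$$
It follows that $f(\nu_t)$ is nonincreasing and that
$$\limsup_{L\to\infty}\int_0^TI\,dt\le f(\nu_0)-f(\nu_T).\tag1$$
By translation invariance, every single move satisfies
$$\sum_\xi(\sqrt W-\sqrt{W'})^2\le\sum_\xi(W-W')\ln\frac W{W'}\le I.\tag2$$
The left side is comparable to $\sum_\xi\pi(\xi)[\varphi(\xi^m)-\varphi(\xi)]^2$. All this also holds for the grand canonical dynamics, with $H-\mu N$ in place of $H$.

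To turn small dissipation into small free energy, take a finite set $G$. Write $\xi\sim\xi'$ if the two have the same disorder, agree outside $G$ and, in the canonical case, have equally many particles in $G$. Let $P_G$ and $\pi_G$ be $P_t$ and $\pi$ conditioned on an equivalence class, and let $Z_G$ be the sum of $e^{-H_G}$ over the class. Let $w\ge0$ be a weight and $\tilde p$ a law on the fillings of $G$, both depending only on the class. Then
$$E[w(\ln\tilde p(s_G)+H_G)]\le-E[w\ln Z_G]+C_G\sum_{\xi\sim\xi'}\pi(\xi)w(\xi)[\varphi(\xi)-\varphi(\xi')]^2,\tag3$$
where $C_G$ depends on $G$ only through $|G|$. Indeed, replacing $\tilde p$ by $P_G$ increases the left side, by Gibbs' inequality. The conditional mean of $\ln P_G+H_G$ is $-\ln Z_G$ plus the relative entropy of $P_G$ with respect to $\pi_G$. That entropy is at most ${\rm Var}_{\pi_G}(P_G/\pi_G)\le C_G{\rm Var}_{\pi_G}\sqrt{P_G/\pi_G}$, because $\pi_G$ is bounded below.

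In the grand canonical ensemble the constraints are harmless, and we obtain a version of Holley's theorem.

**Proposition.** *Under the grand canonical dynamics, $f(\nu_t)-\mu\rho(\nu_t)\to g(\mu)$, uniformly in the initial state.*

*Proof.* Tile the torus with cubes $G$ of side $\ell$. Write $\ln P_t(s|\omega)$ as a sum of conditional terms, one for each cube, and apply (3) to each with $w=1$. Any two fillings of $G$ are connected through the empty one, so by (2) the last term of (3) is at most $C_\ell I$.

As a trial law in $G$, take a minimizing state conditioned on $\omega_G$ and remove the particles on the faces. This law is compatible with any exterior, so the Gibbs variational inequality gives $-E\ln Z_G\le\ell^3g(\mu)+C\ell^2$. Averaging over $[0,T]$ and using monotonicity and (1),
$$f(\nu_T)-\mu\rho(\nu_T)\le g(\mu)+C/\ell+C_\ell/T .$$
Let $T\to\infty$ and then $\ell\to\infty$. ∎

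The measured response is $\chi(t)=\epsilon^{-1}E[h_0n_0(t)]$. Displaying the dependence on the field, we have
$$f_{\epsilon'}(\nu_t)=f_\epsilon(\nu_t)-(\epsilon'-\epsilon)\,\epsilon\chi(t).\tag4$$
Now $g$ is concave in $\epsilon$ and bounds $f_{\epsilon'}-\mu\rho$ from below for all $\epsilon'$. Hence $\chi(t)\to-\epsilon^{-1}\partial_\epsilon g$ whenever the derivative exists, that is, for all but countably many $\epsilon$.

At fixed density a box can no longer be emptied, and this proof breaks down. Our main results are the following.

**Theorem 1.** *Let $\nu_0$ be an ergodic state of density $\rho\in[\rho_0,\rho_{\max})$, let $\epsilon$ be arbitrary, and let $f_\infty=\lim f(\nu_t)$ under the canonical dynamics. Exactly one of the following holds.*

*(i) $f_\infty=f_{\rm eq}(\rho)$, so that every limit point of $\nu_t$ is an equilibrium state.*

*(ii) $T^{-1}\int_0^Tv(\nu_t)\,dt\to0$. Every limit point of the time averages of $\nu_t$ is supported on jammed configurations, and $f_\infty\ge f_J(\rho)>f_{\rm eq}(\rho)$.*

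*In particular, every ergodic state of density $\rho$ with $f<f_J(\rho)$ relaxes to equilibrium.*

**Theorem 2.** *Start from an ergodic state, such as the empty lattice. Evolve it grand canonically at chemical potential $\mu$ for a time $t_w$, reaching density $\rho_w$. Continue canonically, and switch the field on at time $(1+\alpha)t_w$. For every $\mu$ there are $t_*<\infty$ and $\epsilon_*>0$ such that (i) holds whenever $t_w\ge t_*$, $\alpha\ge0$ and $|\epsilon|\le\epsilon_*$. For all but countably many such $\epsilon$,*
$$\lim_{t\to\infty}\chi(t)=\chi_{\rm st}:=-\epsilon^{-1}\partial_\epsilon f_{\rm eq}(\rho_w).$$
*Let $\mathcal P_L(q)$ be the canonical equilibrium distribution of the density overlap on the torus, at density $\rho_w$ and field $\epsilon$. Every limit point of $\rho_w-\int q\,\mathcal P_L(q)\,dq$ lies between $e^{-2|\epsilon|}\chi_{\rm st}$ and $e^{2|\epsilon|}\chi_{\rm st}$.*

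The proof shows that a void can rearrange particles at distance $r$ at a diffusive cost $r^2$. It also shows that, once little free energy remains to be dissipated, the free energy and density of a region of size $r$ barely change in a time $r^2$. If voids survive, these two facts are compatible only with equilibrium. Below, $C$ may depend on $\epsilon$, $\rho$ and $M$, and distances are in the maximum norm.

We first show that an empty cube acts as a mobile cluster in the sense of [6], whatever the bonds.

**Lemma 2.** *Let $M\ge M_0$. Suppose that two admissible configurations share an empty cube $V$ of side $M$, and differ by the relocation of one particle, with any final spin, between two sites within distance $10B$ of $V$. Then they are connected by hops within distance $20B$ of $V$.*

*Proof.* Call a site *clear* if it and its six neighbors are empty. A particle can walk freely along clear sites. Take $V=[1,M]^3$, and use the points of $(4\mathbb Z)^3\cap[6,M-5]^3$ as parking places. For large $M$ there are at least $(M/5)^3$ of them. The sites of $[2,M-1]^3$ at graph distance at least two from all parking places form a connected set. This set stays clear as particles are parked, and every vacant place is reached from it in two hops.

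Suppose that a $2\times2\times2$ block $Q$ is clear and is joined to this set by clear sites. Let $e$ be a lattice direction and let $y\in(Q+e)\setminus Q$. The site $y$ is empty, and so are $y-e$ and the two neighbors of $y$ in the new face. Hence $y$ has at most three occupied neighbors.

Each of these neighbors $x$ demands the spin $J_{xy}s_x$ at $y$. From three or fewer signs one can always omit one so that the rest agree. The omitted particle can therefore hop to $y$, then to $y-e$, and walk to the next parking place, where we give it spin $+$. Repeating this makes $y$ clear. So the block can be advanced to $Q+e$ by parking at most twelve particles.

Dig in this way a tunnel to each of the two given sites. If, say, the target has first coordinate larger than $M$, keep the first coordinates of the block at least $M-2$, so that the tunnel avoids the parking area. The tunnels have length $O(B)=O(M^2)$, so there are enough parking places when $M$ is large. The two configurations agree outside the dug region and have equally many particles inside it. They thus lead to the same final configuration, and hops are reversible. ∎

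Next we transport voids over long distances. Put $\kappa=2M^3$ and let $j\in\{\kappa,\kappa+1\}$. Two cells *touch* if they overlap or contain neighboring sites. The *letter* of a cell consists of its content and its environment, up to translation. The environment comprises the fields in the cell, the bonds incident to it and the values of $s$ on the adjacent sites. There are finitely many letters.

A *register* of size $j$ is a pair of admissible letters $(a^-,a^+)$ with the same environment, such that $a^-$ contains an empty cube of side $M$ and $a^+$ is $a^-$ with $j$ particles added. Every letter belongs to a register of size $j$:

- If it has at least $j$ particles, remove $j$ of them, including all those in one cube of side $M$.
- Otherwise, at least $6M^3$ of the $8M^3$ cubes of side $M$ that tile the cell are empty. Add particles in the middle of $j$ of them.

A *transfer* between two cells that do not touch is a change $(a^-,b^+)\leftrightarrow(a^+,b^-)$, where $(a^-,a^+)$ and $(b^-,b^+)$ are registers of the same size.

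**Lemma 3.** *For two cells that do not touch, with corners at distance at most $R$,*
$$\sum_\xi\sum_\tau\pi(\xi)[\varphi(\tau\xi)-\varphi(\xi)]^2\le CR^2I,$$
*where $\tau$ runs over the transfers between them that apply to $\xi$.*

*Proof.* Suppose first that $R\le5B$. Let $V$ be an empty cube of $a^-$ and $V'$ one of $b^-$. At least $j-M^3\ge M^3$ of the sites to be filled lie outside $V$. Move the particles of $V'$ to such sites one at a time, using Lemma 2 with $V$. Then move the remaining particles, using Lemma 2 with $V'$. The configurations between relocations are admissible, since they are contained in $(a^+,b^+)$. The transfer is thus a bounded sequence of hops in a bounded region. The Cauchy–Schwarz inequality and (2) bound the sum by $CI$.

In general, join the two cells by a sequence $Q_0,\dots,Q_n$ of cells that pairwise do not touch, with $n\le CR$ and consecutive corners within $5B$. A *step* is a transfer across a link $(Q_i,Q_{i+1})$. We adapt the induction of Quastel's moving particle lemma [12]. Consider a transfer between $Q_u$ and $Q_{u'}$, applied to a configuration $\xi$ whose intermediate cells carry at most $\lambda$ distinct letters. We claim that it can be performed by steps between these cells in such a way that, for some constant $C_\lambda$:

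(a) each link is used at most $C_\lambda$ times;

(b) the end cells always hold letters of their own registers, and the multiset of intermediate letters differs from the initial one by at most $C_\lambda$ replacements;

(c) given $u$ and $u'$, the configuration $\xi$ is determined by the configuration before any step, the link used, and one of $C_\lambda$ labels.

For $\lambda=0$ there is a single step. Otherwise choose a register $\mathcal R$ of size $j$ containing the letter of $Q_{u+1}$. Let $c_1<\dots<c_{l-1}$ be the intermediate cells whose letters lie in $\mathcal R$, and put $c_0=u$, $c_l=u'$. Each of these cells holds a sign, according to which member of its register it carries. If $\sigma_i$ exchanges the signs at $c_i$ and $c_{i+1}$, the required transfer is
$$\sigma_0\sigma_1\cdots\sigma_{l-1}\cdots\sigma_1\sigma_0 .$$
Each factor is either trivial or a transfer across cells with at most $\lambda-1$ distinct letters. We perform it by the induction hypothesis.

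Every link belongs to at most two factors, which gives (a). Between factors, the signs are a permutation of the initial ones and all other cells are unchanged. Together with the induction hypothesis this gives (b).

For (c), let the label record the end registers, $\mathcal R$, the direction of the sweep and the label of the current factor $\sigma_i$. By (b), at most $C_{\lambda-1}$ cells strictly between $c_i$ and $c_{i+1}$ currently carry a letter of $\mathcal R$. So $c_i$ is either $u$ or one of the $C_{\lambda-1}+1$ nearest such cells on the left of the link, and likewise for $c_{i+1}$ on the right. Boundedly many further labels therefore identify both. Induction recovers the configuration at the start of the factor. That configuration displays all of $c_1,\dots,c_{l-1}$, so the earlier exchanges can be undone. This proves the claim.

Take $\lambda$ to be the total number of letters. The path has at most $Cn$ steps by (a), and $\pi$ varies along it by a bounded factor by (b). By Cauchy–Schwarz and (c), the sum in the lemma is at most $Cn$ times the total of the corresponding sums for the $n$ links. Each of those is at most $CI$. ∎

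The next lemma says that free energy spreads at most diffusively. Bounding a boundary flux by the square root of the dissipation is an idea of Holley and Stroock [13]. We need it for the random variable $z_A$, and not only for its mean. From now on $o(1)$ refers to $L\to\infty$ followed by $r\to\infty$.

**Lemma 4.** *Let $\nu_0$ be ergodic with density $\rho$, put $f_0=f(\nu_0)$, and suppose that $\gamma:=f_0-f_\infty\le1$. Let $A$ be a cube of side $r$ in the torus and $N_A$ its number of particles. Uniformly for $0\le t\le r^2$,*
$$E|z_A/r^3-f_0|+E|N_A/r^3-\rho|\le C\sqrt\gamma+o(1).$$

*Proof.* At $t=0$ the left side is $o(1)$, by the Shannon–McMillan and ergodic theorems. Let $p$ be the law of $\xi_A$ and $\pi_A={\rm Prob}(\omega_A)e^{-H_A}$, so that $z:=z_A=\ln(p/\pi_A)$. For a convex function $\Phi$, put $U(z)=\Phi'(e^z)$. Then
$$\frac d{dt}\sum\pi_A\Phi(p/\pi_A)=\sum_m\sum_\xi(W-W')_+\,[U(z(\xi^m))-U(z(\xi))].\tag5$$
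Call a move *interior* if its sites and their neighbors lie in $A$. Only $O(r^2)$ other moves affect $\xi_A$, and we call them boundary moves. We have $(W-W')_+\le2\sqrt W\,|\sqrt W-\sqrt{W'}|$, $W\le P_t$ and $Y_+^2\le2e^Y$. So for a fixed move and any function $Y$, inequality (2) gives
$$\sum_\xi P_t\,e^{Y}\le C\quad\Longrightarrow\quad\sum_\xi(W-W')_+Y_+\le C\sqrt I .\tag6$$
By (1), $\int_0^{r^2}\sqrt I\,dt\le r(\sqrt\gamma+o(1))$.

First take $U(z)=(z-r^3f_0)_+$ and $\Phi(0)=0$. Then $\sum\pi_A\Phi(p/\pi_A)$ is within $1$ of $E(z-r^3f_0)_+$. An interior move and its reverse together contribute a nonpositive amount to (5), by detailed balance for $\pi_A$ and monotonicity of $U$. For a boundary move use (6) with $Y=z(\xi^m)-z(\xi)$. The move acts injectively on $\xi_A$, so
$$\sum_\xi P_te^Y\le C\sum_{\xi_A}p(\xi^m_A)\le C .$$
Integrating in time, $E(z/r^3-f_0)_+\le C\sqrt\gamma+o(1)$.

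Next take $U(z)=z$, so that (5) is the derivative of $Ez$. An interior pair of moves contributes at least $-I$, by the log-sum inequality and (2). For a boundary move write $z(\xi)-z(\xi^m)=\ln(W/W')+Y$. Then
$$\sum_\xi P_te^Y\le C\sum_\xi\frac{p(\xi_A)\,P_t(\xi^m)}{p(\xi^m_A)}\le C,$$
so the move contributes at least $-I-C\sqrt I$. Hence $Ez/r^3\ge f_0-C\sqrt\gamma-o(1)$. The two bounds together control $E|z/r^3-f_0|$.

Finally, only boundary moves change $|N_A-\rho r^3|$, each by at most one. Apply (6) with $Y=1$ and integrate. ∎

As in the two-block estimate of [14], we shall compare distant parts of $A$. Tile $A$ with boxes of side $\ell$. Let $G$ be a union of $k$ of these boxes, chosen uniformly at random, and put $K=k\ell^3$.

**Lemma 5.** *For $0<\rho<\rho_{\max}$ and $\eta>0$ there are $\ell$, $k$ and $\delta\in(0,\rho/8)$ with the following property. With probability tending to one over $\omega_A$ as $r\to\infty$, for every admissible $s$ with $|N_A/r^3-\rho|\le\delta$, the average over $G$ of the canonical quantity $-K^{-1}\ln Z_G$ is at most $f_{\rm eq}(\rho)+\eta$.*

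*Proof.* Mix a minimizer of density $\rho$ with a state of density $\rho_{\max}$ to obtain a state of density $\rho+7\delta$ with $f\le f_{\rm eq}(\rho)+C\delta$. In each box independently, use this state conditioned on the disorder of the box, with the faces emptied. For large $\ell$, this trial law has mean density within $\delta$ of $\rho+7\delta$ and mean free energy per site at most $f_{\rm eq}+C\delta$, after averaging over the disorder.

These two quantities are bounded and i.i.d. over boxes, so with probability tending to one their averages over $A$ are within $\delta$ of their means. For large $k$, Chebyshev's inequality shows that all but a fraction $\delta$ of the choices of $G$ have three properties:

- $|N_G/K-\rho|\le2\delta$;
- the trial law on $G$ has free energy at most $K(f_{\rm eq}+C\delta)$;
- with trial probability at least $1-\delta$, its particle number lies between $K(\rho+3\delta)$ and $K(\rho+11\delta)$.

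Let $Z(N)$ be the partition function of $G$ with $N$ particles and the actual exterior. The trial free energy is at least the trial mean of $-\ln Z(N)$ minus $\ln(K+1)$, and always $-\ln Z(N)\ge-CK$. So for large $k$, some $N'$ in the stated range has $-\ln Z(N')\le K(f_{\rm eq}+C\delta)$.

Deleting one particle shows that $NZ(N)\le2Ke^{|\epsilon|}Z(N-1)$. Since $0\le N'-N_G\le13\delta K$ and $N_G\ge\rho K/2$, we get $-\ln Z_G\le K(f_{\rm eq}+C\delta)$. For the remaining choices of $G$ use $-\ln Z_G\le|\epsilon|K$. The constants $C$ do not depend on $\delta$, $\ell$ or $k$, so a small $\delta$ suffices. ∎

*Proof of Theorem 1.* Suppose that $f_\infty>f_{\rm eq}(\rho)$, and apply Lemma 5 with $\eta=(f_\infty-f_{\rm eq})/2$. Constants $C_*$ may depend on the resulting $\ell$, $k$, $\delta$ and on $\eta$. The state at any finite time is ergodic, being a factor of the initial state and independent clocks. We may therefore move the origin of time to any $t_1$. This makes $\gamma$ as small as we wish without changing $C_*$. Take $r$ to be a multiple of $k\ell$, and let $t\le r^2$.

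Call a cell *dense* if it has more than $\kappa$ particles. Among the cells with corner in $A$, let $\psi$ be the fraction of voids and $\theta$ the fraction of dense cells. Put $w=\psi^K\theta$.

For a fixed $G$, place cells $Y_1,\dots,Y_K$ and $Y_*$ independently and uniformly with corners in $A$. Let $\mathcal H$ be the event that the $Y_i$ are voids, $Y_*$ is dense, and all these cells are farther than $2B$ from $G$ and from each other. Its probability $w_G$ over the placement depends only on $s$ outside $G$, and
$$0\le w-w_G\le C_*/r^3 .$$

On $\mathcal H$, any particle $x$ of $G$ can be moved to a fixed site of a void $Y_i$, with spin $+$, by at most four transfers and with no other net change. Let $X$ be a cell containing $x$.

- If $X$ is dense, transfer $\kappa+1$ of its particles to $Y_i$, including $x$ and all those in one cube of side $M$. Then transfer $\kappa$ back, restoring all but $x$.
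- Otherwise, first move one particle from $Y_*$ to $Y_i$ in this way. Transfer to $X$ the other $\kappa$ particles of $Y_*$ just used. Then transfer these, together with $x$, back to $Y_*$, restoring its original content.

If $\xi\sim\xi'$, emptying $G$ into $Y_1,Y_2,\dots$ leads from both to the same configuration. They are thus connected by at most $8K$ transfers over distances $O(r)$. For a fixed placement, these transfers change only a fixed set of at most $C_*$ sites, so weights and multiplicities along the path are bounded by $C_*$. Applying Lemma 3 and averaging over the placement,
$$\sum_{\xi\sim\xi'}\pi(\xi)w_G(\xi)[\varphi(\xi)-\varphi(\xi')]^2\le C_*r^2I.\tag7$$

Now partition the boxes of $A$ into $r^3/K$ groups $G$ of $k$ boxes each. Write $z_A$ as a sum of terms $\ln\tilde p(s_G)+H_G$, where $\tilde p$ is the law of $s_G$ given $\omega_A$ and the earlier groups. Since $\ln\tilde p\le0$ and $|H_G|\le CK$, replacing $w$ by $w_G$ in each term gives an upper bound on $E[wz_A]$, up to a total error $C_*$. Apply (3) and (7). Then replace $w_G$ by $w$ again, using $|\ln Z_G|\le CK$, and average over uniformly random partitions. Lemma 5 gives
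$$r^{-3}E[wz_A]\le(f_{\rm eq}+\eta)\,Ew+C\,P_t(|N_A/r^3-\rho|>\delta)+C_*r^2I+o(1).$$

By Lemma 4, the left side is at least $f_\infty Ew-C\sqrt\gamma-o(1)$, and the probability on the right is at most $C_*\sqrt\gamma+o(1)$. Averaging over time and using (1),
$$\frac1{r^2}\int_0^{r^2}Ew\,dt\le C_*\sqrt\gamma+o(1).$$

When $|N_A/r^3-\rho|\le\delta$, counting particles gives $\theta\ge\rho-\delta-\kappa/B^3-o(1)\ge\rho/2$, since $\kappa/B^3=1/(4M^3)\le\rho/4$. The same bound therefore holds with $\psi^K$ in place of $w$. As $E\psi\to v(\nu_t)$ when $L\to\infty$, Jensen's inequality yields
$$\limsup_{T\to\infty}\frac1T\int_0^Tv(\nu_t)\,dt\le(C_*\sqrt\gamma)^{1/K}.$$
The left side does not depend on the origin of time. Letting $t_1\to\infty$ shows that it is zero.

Any limit point $\bar\nu$ of the time averages is stationary [11], has density $\rho$ and has $v(\bar\nu)=0$. Convexity and lower semicontinuity give $f(\bar\nu)\le f_\infty$. If a pattern of positive probability could produce a void in finitely many moves, voids would have positive probability one unit of time later, contrary to stationarity. So $\bar\nu$ is supported on jammed configurations, and Lemma 1 completes (ii). ∎

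*Proof of Theorem 2.* At zero field, states with $f-\mu\rho$ close to $g(\mu)$ have density at least some $\rho_0>0$. Otherwise, by compactness, the empty state would be a minimizer, whereas a dilute gas on one sublattice does better. Fix $B$ from this $\rho_0$, and let $\Delta$ be the constant of Lemma 1 for $|\epsilon|=1$.

By the Proposition, for $t_w\ge t_*$ we have $\rho_w\ge\rho_0$ and $f-\mu\rho_w<g(\mu)+\Delta/3$ at time $t_w$. The canonical stage does not increase $f$. Switching on a field $|\epsilon|\le\epsilon_*:=\Delta/3$ changes each of $f$ and $g$ by at most $\Delta/3$. From then on
$$f(\nu_t)-\mu\rho_w<g(\mu)+\Delta .$$
By Lemma 1 this excludes $\rho_w=\rho_{\max}$, since a close-packed state has no voids. It also excludes alternative (ii). So (i) holds, and (4) with the concavity of $f_{\rm eq}$ in $\epsilon$ gives $\chi(t)\to\chi_{\rm st}$.

Consider now the Gibbs measure on the torus with $\lfloor\rho_wL^3\rfloor$ particles. We condition on the bonds allowing that many, which has probability tending to one. Its mean free energy per site tends to $f_{\rm eq}(\rho_w)$. The lower bound follows from subadditivity of entropy, and the upper bound from the trial law of Lemma 5 used in all boxes. By concavity, $\epsilon^{-1}E[h_0\langle n_0\rangle]\to\chi_{\rm st}$.

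As a function of the field $u$ at the origin, $\langle n_0\rangle$ has derivative $\langle n_0\rangle(1-\langle n_0\rangle)$. This derivative varies by at most a factor $e^{2|\epsilon|}$ for $|u|\le|\epsilon|$. Averaging over $h_0=\pm1$ shows that $\epsilon^{-1}E[h_0\langle n_0\rangle]$ is within that factor of
$$E\langle n_0\rangle-E\langle n_0\rangle^2=\rho_w-\int q\,\mathcal P_L(q)\,dq+O(L^{-3}).\qquad∎$$

Alternative (ii) cannot be removed from Theorem 1. Take all $J_{xy}=1$, and let $s_x=0,+,+,0,-,-$ according as $x_1+x_2+x_3\equiv0,1,\dots,5\pmod6$. Every vacancy has three neighbors of each sign and every particle has an occupied neighbor, so no move is allowed. A random translate of this configuration is an ergodic state of density $2/3<\rho_{\max}=1$ that never responds to the field. We have not decided whether jammed states exist below close packing for symmetric bonds, or whether a short quench can lead to one.

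The scope of Theorem 2 should also be kept in mind. It takes $t\to\infty$ at fixed field and waiting time, after the infinite-volume limit. It therefore fixes the end point of the plot of response against correlation, and does not determine the intermediate curve. Our $t_*$ is very large and our $\epsilon_*$ very small compared with the values used in simulations, and we obtain no rate of convergence.

In summary, the equilibration of one-time observables, which [4] needs and [3] inferred from simulations, holds in the FILG with hard constraints in both ensembles. At fixed density it can fail only through complete jamming, and long grand canonical aging excludes this. In the range of Theorem 2, any discrepancy in the response caused by freezing the density is transient, whatever the delay $\alpha t_w$. The proof uses no information on the structure of the equilibrium states, so the choice between one-step and continuous replica symmetry breaking [3,15] remains open.
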